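# Tuza's Conjecture without Short Cycles of Triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\nu(G)$ be the maximum number of edge-disjoint triangles in a graph $G$, and let $\tau(G)$ be the minimum number of edges meeting every triangle. Tuza conjectured that $\tau(G)\le 2\nu(G)$, and the best published constant for general graphs is $8/3$. We study graphs whose triangles form a hypergraph of girth at least $g$. No constant below $2$ holds in this class, however large $g$ is.

We prove $\tau(G)\le(2.22+O(1/g))\,\nu(G)$ for all such graphs. For 2-colorable triangle families of girth at least $g$, we obtain the asymptotically optimal constant $2+2^{-\Omega(g)}$. The main ingredient is an exchange process that frees the edges of a packing layer by layer. We do not resolve the conjecture, and we do not improve the constant for general graphs.

## 1 Introduction

A *packing* is a set of pairwise edge-disjoint triangles, and a *cover* is a set of edges meeting every triangle. The edges of a maximum packing form a cover, so $\nu(G)\le\tau(G)\le3\nu(G)$. In 1981 Tuza conjectured that $3$ can be replaced by $2$ (see [11]).

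Relaxations of the conjecture are well understood. Krivelevich [9] proved it when either parameter is replaced by its fractional version. Chalermsook, Khuller, Sukprasert and Uniyal [3] showed that the fractional cover can be taken $1/k$-integral for every $k\ge2$. They asked whether their local view of a maximum packing could also help with integral covers.

Progress on the integral problem has been slower. Haxell's constant $66/23$ [6] stood from 1999 until 2026. It was then lowered to $63/22$ by Yi [14], to $165/59$ by Wang [13], and to $8/3$ by Vuong [12]. These proofs rely on short exchanges around a packing. Longer exchanges are hard to use, because the triangles they insert may collide. We ask what long exchanges achieve when such collisions are excluded.

### 1.1 Our contributions

We identify a triangle with its set of three edges. A *cycle of length* $\ell\ge2$ in a family $\mathcal F$ of triangles consists of distinct triangles $T_1,\dots,T_\ell\in\mathcal F$ and distinct edges $e_1,\dots,e_\ell$ with $e_i\in T_i\cap T_{i+1}$, indices taken modulo $\ell$. The *girth* of $\mathcal F$ is the least length of a cycle, or $\infty$ if there is none. The *triangle-girth* of $G$ is the girth of the family of all its triangles. Large triangle-girth places no bound on the degrees, on the number of triangles through an edge, or on the chromatic number.

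**Theorem 1.** *Let $D$ be a positive integer. Every graph $G$ of triangle-girth at least $4D$ satisfies*
$$\tau(G)\le\min\Big\{\frac94+\frac{3}{2D},\ 2.22+\frac3D\Big\}\,\nu(G).$$

For example, triangle-girth $28$ already gives a constant below $5/2$.

Following Yi [14], call a family $\mathcal F$ *2-colorable* if the edges can be colored red and blue so that each member has exactly one red edge. Define $\nu(\mathcal F)$ and $\tau(\mathcal F)$ using only the members of $\mathcal F$. For arbitrary 2-colorable families, Yi proved the constant $1+\sqrt3$. Wang [13] proved $8/3$ when $\mathcal F$ contains every triangle with exactly one red edge. At large girth we determine the constant asymptotically.

**Theorem 2.** *Every 2-colorable family $\mathcal F$ of girth at least $4D$ satisfies*
$$\tau(\mathcal F)\le\Big(2+\frac1{2^D-1}\Big)\nu(\mathcal F).$$

Theorem 1 also says something about arbitrary graphs: a large ratio $\tau/\nu$ forces linearly many configurations of bounded size.

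**Corollary 3.** *Let $c=2.22+3/D$. Every graph $G$ contains at least $(\tau(G)-c\,\nu(G))/(8D)$ pairwise edge-disjoint cycles of triangles, each of length less than $4D$.*

### 1.2 Comparison with the lower bound

The examples $K_4$ and $K_5$ have short cycles of triangles. The following known construction (see [8]) shows that excluding them does not lower the conjectured constant.

**Proposition 4.** *For all $g$ and $\varepsilon>0$, there is a graph $G$ of triangle-girth at least $g$ whose triangles form a 2-colorable family and which satisfies $\tau(G)\ge(2-\varepsilon)\nu(G)>0$.*

*Proof.* We may assume $\varepsilon<1$. By a theorem of Erdős [4], there is a graph $H$ on $n$ vertices with girth at least $\max\{g,4\}$ and independence number at most $\varepsilon n/2$. Join a new vertex to all of $H$, and color the edges of $H$ red and the new edges blue.

The triangles of the resulting graph $G$ correspond to the edges of $H$, and cycles of triangles correspond to cycles of $H$. Packings correspond to matchings, so $\nu(G)\le n/2$. Each red edge lies in only one triangle, so some minimum cover is entirely blue. Such a cover is a vertex cover of $H$, and hence $\tau(G)\ge n-\varepsilon n/2$. ∎

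Thus the constant in Theorem 2 is asymptotically optimal, and the limiting constant for graphs of large triangle-girth lies between $2$ and $2.22$.

### 1.3 Open problems

We expect that this limiting constant is $2$. The loss in our proof comes from Section 5, where we delete certain base edges without finding triangles to pay for them. It would also be interesting to bound the cost of collisions well enough to use long exchanges in arbitrary graphs.

### 1.4 Further related work and sources of the ideas

The following ideas come from earlier work.

- Classifying triangles by how they meet a maximum packing, and playing a random-cut cover against an exchange cover, is Haxell's approach [6]. Its refinements [12, 13] are the closest predecessors of Section 4.
- The terms *singly-attached* and *base* come from [3], which also uses alternating chains of triangles.
- The layered process is related to the alternating trees of Haxell [5].
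- The reduction in Section 5 is of the kind used by Puleo [10].

To our knowledge, the new points are the use of exchanges of arbitrary fixed depth and the weighted packing of Section 4.2. The weighted packing lets two different savings occur in a single cover.

In other directions, Aharoni's theorem [1] gives the constant $2$ for tripartite triangle families. Kahn and Park [7] proved the conjecture for random graphs, and Baron and Kahn [2] showed that the constant $2$ is asymptotically needed for dense graphs.

## 2 Overview of the proof

We begin with a general exchange lemma and apply it to 2-colorable families. In Section 3 we use it to delete a set of edges after which every triangle has at most one edge outside the untouched part of a maximum packing. Section 4 builds two covers from this structure, and their average gives $9/4$. Section 5 adds a reduction that gives $2.22$.

### 2.1 The setup

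For a packing $M$, write $E(M)$ for the set of edges it uses.

**The release process.** The input consists of:

- a packing $M$ in a family $\mathcal F$;
- a set $F_0$ of edges disjoint from $E(M)$;
- a collection of *admissible* pairs $(T,T')$, where $T\in M$ and $T'\in\mathcal F\setminus\{T\}$ share an edge.

For $i=1,2,\dots$, let $M_i$ consist of all $T\in M\setminus(M_1\cup\dots\cup M_{i-1})$ for which some admissible pair $(T,T')$ has $T'\setminus T\subseteq F_{i-1}$. For each such $T$, fix one such $T'$ and call it $T^+$. The common edge of $T$ and $T^+$ is the *base* of $T$, and the other two edges of $T$ are its *sides*. Let $F_i$ be $F_{i-1}$ together with the sides of the members of $M_i$.

We write $M_{<k}=M_1\cup\dots\cup M_{k-1}$ and $M_{\le k}=M_{<k}\cup M_k$. The layers are disjoint, so some $k\in\{1,\dots,D\}$ has $|M_k|\le|M|/D$.

Each edge of $F_{k-1}$ can be freed by a sequence of replacements $T\mapsto T^+$. The next lemma frees several edges at once. It is the only place where girth is used.

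**Lemma 5 (Simultaneous switching).** *Suppose that $\mathcal F$ has girth at least $4D$, and let $1\le k\le D$. Let $\mathcal S\subseteq\mathcal F$ have one of two forms:*

1. *$\mathcal S=\{t\}$;*
2. *$\mathcal S=\{t,T_0,t'\}$, where $T_0\in M$, and $t,t'\ne T_0$ contain different edges of $T_0$.*

*Assume that no member of $\mathcal S$ contains the base of a member of $M_{<k}$. Then there is $\mathcal N\subseteq M_{<k}$ such that*
$$M'=(M\setminus\mathcal N)\cup\{T^+:T\in\mathcal N\}$$
*is a packing of size $|M|$ with the following properties. No $T^+$ with $T\in\mathcal N$ meets a member of $\mathcal S$. Every edge of $F_{k-1}$ that lies in a member of $\mathcal S$ is unused by $M'$. In the second form, moreover, $t\cap t'=\varnothing$.*

*Proof.* Consider the bipartite incidence graph between edges and members of $\mathcal F$. It has no cycle of length less than $8D$. We construct a collection of walks in it with a common starting point.

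In the first form, start at $t$ and step to each of its three edges. In the second form, start at $T_0$ and step to each of its edges. From the edge shared with $t$, continue to $t$ and then to each of its other two edges, and do the same for $t'$. No edge of $T_0$ lies in $F_{k-1}$, because $T_0\in M\setminus M_{<k}$.

Whenever a walk ends at an edge $e\in F_{k-1}\setminus F_0$, that edge is a side of a unique $T\in M_j$ with $j<k$. Put $T$ into $\mathcal N$. Extend the walk through $T$, the base of $T$, and $T^+$, and then to each of the other two edges of $T^+$. These two edges lie in $F_{j-1}$. A walk is therefore extended at most $k-1$ times, and its length is at most $3+4(k-1)\le4D-1$.

The walks are non-backtracking. The only point to check is that $T$ differs from the triangle preceding $e$. If that triangle lies in $\mathcal S$, it contains no base, whereas $T$ does. Otherwise it is a replacement $\widetilde T^+$, which is not in $M$ because it meets $\widetilde T\in M$ and differs from it.

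Two different non-backtracking walks of length at most $4D-1$ with the same endpoints would give a cycle of length at most $8D-2$. Hence our walks and their initial segments all have different ends, and they form a tree. This tree contains all three incidences of every member of $\mathcal S$ and of every $T^+$ with $T\in\mathcal N$. By construction, an edge adjacent in the tree to two of these triangles is one of the two edges joining $T_0$ to $t$ and $t'$. So these triangles are otherwise pairwise edge-disjoint.

Every edge of such a $T^+$ lies in $F_0$ or in a member of $\mathcal N$. Thus $T^+$ avoids $M\setminus\mathcal N$, and $M'$ is a packing. Likewise, an edge of $F_{k-1}$ in a member of $\mathcal S$ lies in $F_0$ or in a member of $\mathcal N$, and it lies in no $T^+$. It is therefore unused by $M'$. ∎

### 2.2 A warm-up: 2-colorable families

Let $\mathcal F$ be a 2-colorable family of girth at least $4D$, with a fixed coloring, and let $M$ be a maximum packing in it. Run the release process with $F_0$ the set of blue edges unused by $M$. A pair is admissible if its two triangles have the same red edge. Thus bases are red and sides are blue.

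Fix $k\in\{1,\dots,D\}$, and call the members of $M\setminus M_{\le k}$ *held*. Let $Z_{\rm red}$ be the set of red edges of $M_{\le k}$, and let $Z_{\rm blue}$ be the set of blue edges of $M\setminus M_{<k}$.

**Lemma 6.** *The set $Z=Z_{\rm red}\cup Z_{\rm blue}$ covers $\mathcal F$. Moreover, every member of $\mathcal F$ that contains the red edge of a held triangle meets $Z_{\rm blue}$.*

*Proof.* For both assertions, it suffices to show that any $t\in\mathcal F$ avoiding $Z_{\rm blue}$ has its red edge in $Z_{\rm red}$. The two blue edges of such a $t$ lie in $F_{k-1}$.

Suppose that the red edge of $t$ is unused by $M$. Then $t$ contains no base. Lemma 5 gives a packing of size $|M|$ to which $t$ can be added, a contradiction.

So the red edge of $t$ belongs to some $T\in M$. If $T\in M_{<k}$, we are done. Otherwise the blue edges of $T$ lie in $Z_{\rm blue}$, so $t\ne T$. Then $(T,t)$ is admissible and $t\setminus T\subseteq F_{k-1}$, which gives $T\in M_k$. ∎

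**Proof of Theorem 2.** Put $S_k=|M_{\le k}|$, with $S_0=0$. The cover in Lemma 6 has size $2|M|+|M_k|-S_{k-1}$. Let $x$ be the minimum of $|M_k|-S_{k-1}$ over $1\le k\le D$. Then $S_k\ge2S_{k-1}+x$ for each such $k$, so
$$|M|\ge S_D\ge(2^D-1)x.$$
The best of the $D$ covers has size $2|M|+x\le\big(2+\frac1{2^D-1}\big)|M|$. ∎

## 3 Removing the singly-attached triangles

From now on, $G$ has triangle-girth at least $4D$. Write $\nu=\nu(G)$, fix a maximum packing $P$, and let $U=E(G)\setminus E(P)$. A triangle is *singly-attached* if it has exactly two edges in $U$. Such triangles prevent us from treating $U$ as a set of red edges, so we remove them first.

Run the release process on $P$ in the family of all triangles, with $F_0=U$ and with every pair admissible. Choose $k\le D$ with $|P_k|\le\nu/D$, and set
$$L=P_k,\qquad N=P_{<k},\qquad s=|N|,\qquad G_1=G-E(L),\qquad \nu_1=\nu-|L|.$$
Every packing in $G_1$ has size at most $\nu_1$, since $L$ can be added to it. The edges of $G_1$ are partitioned into three sets:

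- the set $X$ of bases of the members of $N$, with $|X|=s$;
- the set $K=F_{k-1}=U\cup\Sigma$, where $\Sigma$ is the set of sides of the members of $N$, with $|\Sigma|=2s$;
- the set $Y=E(P\setminus P_{\le k})$, with $|Y|=3(\nu_1-s)$.

**Lemma 7.** *Every triangle of $G_1-X$ has at most one edge in $K$.*

*Proof.* Let $t$ be such a triangle. It contains no base of a member of $N$. If $t\subseteq K$, Lemma 5 gives a packing of size $\nu$ avoiding $t$, which is impossible.

If $t$ has exactly two edges in $K$, its third edge lies in some $T\in P\setminus P_{\le k}$. Then $t\setminus T\subseteq F_{k-1}$, which forces $T\in P_k$. This is again a contradiction. ∎

Call a triangle of $G_1-X$ *plain* if it is contained in $Y$. Otherwise call it *colored*, and call its unique edge in $K$ its *color*.

The colored triangles with color in $U$ form a 2-colorable family $\mathcal F_U$, with $U$ red and $Y$ blue. Fix a maximum packing $M$ in $\mathcal F_U$, and put $\beta=|M|$. Apply Lemma 6 to $M$, choosing a layer of size $e\le\beta/D\le\nu/D$. Let $b$ be the number of triangles in the earlier layers, and let $\gamma$ be the number of held triangles. Then
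$$\beta=b+e+\gamma,\qquad |Z_{\rm red}|=b+e,\qquad |Z_{\rm blue}|=2e+2\gamma,\tag{1}$$
with $Z_{\rm red}\subseteq U$ and $Z_{\rm blue}\subseteq Y$.

## 4 Two covers

### 4.1 A cover from a random cut

The first cover is cheap when $s$ and $\beta$ are small.

**Lemma 8.** $\displaystyle \tau(G)\le\frac32\nu+\frac s2+\gamma+\frac b2+\frac32\big(|L|+e\big).$

*Proof.* Let $W=Y\cup\Sigma\cup Z_{\rm red}$. Assign each vertex independently and uniformly to one of two parts. Take all edges of $E(L)\cup X\cup Z_{\rm blue}$, together with every edge of $W$ whose ends lie in the same part.

Consider a triangle avoiding $E(L)\cup X\cup Z_{\rm blue}$. By Lemma 7 it is plain or colored. If it is plain, or its color lies in $\Sigma$, then it is contained in $W$. If its color lies in $U$, then that color lies in $Z_{\rm red}$ by Lemma 6, and again the triangle is contained in $W$. Two of its vertices lie in the same part, so one of its edges was taken. We therefore have a cover.

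Since $Z_{\rm blue}\subseteq W$, the expected size of this cover is
$$3|L|+s+\frac{|W|+|Z_{\rm blue}|}{2}
=3|L|+s+\frac{3(\nu_1-s)+2s+b+3e+2\gamma}{2},$$
by (1). This equals the stated bound. ∎

### 4.2 A cover from a weighted packing

The second cover saves one edge for each member of $N$ and one for each member of $M$. These savings could interfere, since a member of $M$ may use an edge of $T^+$ for some $T\in N$. The weighted packing below avoids any further use of the replacements from Section 3.

**Lemma 9.** $\displaystyle \tau(G)\le3\nu-s-\beta+\frac\nu D.$

*Proof.* Consider packings in $G_1$ made up of members of $N$, colored triangles, and plain triangles. Give these three kinds weights $2$, $1$ and $0$, respectively. Choose such a packing $Q$ of maximum total weight and, subject to that, of maximum size.

Call the members of $Q\cap N$ *retained*. Suppose that $Q$ has $\rho$ retained, $q$ colored and $u$ plain members. The packing $N\cup M$ is a candidate, so
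$$2\rho+q\ge2s+\beta,\qquad \rho+q+u\le\nu_1.\tag{2}$$

Run a new release process on $Q$. The initial set consists of the edges of $Y$ unused by $Q$. A pair is admissible if both triangles are colored and have the same color. Choose $j\le D$ with $|Q_j|\le\nu/D$. Let $F\subseteq Y$ consist of the initial set and the sides of the members of $Q_{<j}$.

In this process, every base is the color of a colored member of $Q$. The switches of Lemma 5 preserve both weight and size.

Each retained triangle has two edges in $\Sigma$. Call such an edge *exposed* if it forms a triangle with two edges of $F$.

**Claim.** *Each retained triangle has at most one exposed edge.*

Suppose that both $\Sigma$-edges of a retained triangle $T_0$ are exposed, by triangles $t$ and $t'$. These two triangles are colored, and their colors belong to $T_0$. Hence none of $t,T_0,t'$ contains a base of the present process.

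The second form of Lemma 5 shows that $t$ and $t'$ are edge-disjoint. It also gives a packing with the same weight and size as $Q$ that contains $T_0$ and avoids the four $F$-edges of $t$ and $t'$. Replace $T_0$ by $t$ and $t'$. The weight is unchanged and the size increases, contrary to the choice of $Q$. This proves the claim.

Let $C$ consist of $E(L)\cup X$ and the following edges of the members of $Q$.

| Member of $Q$ | Edges put into $C$ |
|---|---|
| plain | all three |
| colored, in $Q_{<j}$ | its color |
| colored, in $Q_j$ | all three |
| colored, outside $Q_{\le j}$ | its two edges in $Y$ |
| retained | its exposed edge, if any |

Note that $Y\setminus C\subseteq F$. Suppose that a triangle $t$ avoids $C$. Then $t$ is plain or colored, and all its $Y$-edges lie in $F$. There are three cases.

1. *The triangle $t$ is plain, or its color is unused by $Q$.* Then $t$ contains no base of the present process. By Lemma 5 we can switch and then add $t$. This increases the size without decreasing the weight, a contradiction.

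2. *The color of $t$ belongs to a colored member $T$ of $Q$.* This color is not in $C$, so $T\notin Q_{\le j}$. The $Y$-edges of $T$ are then in $C$, so $t\ne T$. But $(T,t)$ is admissible and $t\setminus T\subseteq F$. This forces $T\in Q_j$, a contradiction.

3. *The color of $t$ belongs to a retained triangle.* Then this edge is exposed and lies in $C$, a contradiction.

Thus $C$ is a cover. By the claim and (2),
$$\begin{aligned}
|C|&\le3|L|+s+\rho+2q+3u+|Q_j|\\
&=3|L|+s+3(\rho+q+u)-(2\rho+q)+|Q_j|\\
&\le3\nu-s-\beta+\nu/D. \qquad\blacksquare
\end{aligned}$$

## 5 A reduction, and the proof of Theorem 1

**The first bound.** Since $\gamma+b/2\le\beta-e$ and $|L|,e\le\nu/D$, Lemma 8 gives
$$\tau(G)\le\frac32\nu+\frac s2+\beta+\frac{2\nu}D.$$
Averaging this with Lemma 9 cancels $\beta$ and leaves
$$\tau(G)\le\frac94\nu-\frac s4+\frac{3\nu}{2D}\le\Big(\frac94+\frac3{2D}\Big)\nu .$$

**The second bound.** The averaging above is tight only when $s$ and $b$ are negligible. In that situation the held triangles can be removed by induction.

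Put $c=2.22+3/D$. Suppose that the second bound fails. Among graphs of triangle-girth at least $4D$ with $\tau>c\nu$, choose $G$ with as few edges as possible, and keep the notation of Section 3.

**Lemma 10.** $(c-2)\gamma\le s+5\nu/D$.

*Proof.* We may assume $\gamma>0$. Let $B$ be the set of colors of the held members of $M$, and put
$$R=E(L)\cup X\cup Z_{\rm blue}.$$
By (1),
$$|R|=3|L|+s+2e+2\gamma\le s+2\gamma+5\nu/D.$$

Every triangle containing an edge of $B$ meets $R$. Indeed, if it avoids $E(L)\cup X$, then it belongs to $\mathcal F_U$ by Lemma 7. It then meets $Z_{\rm blue}$ by the second assertion of Lemma 6. Consequently, the graph $G'=G-(R\cup B)$ satisfies $\tau(G)\le|R|+\tau(G')$.

All edges of the $\gamma$ held triangles lie in $R\cup B$, so $\nu(G')\le\nu-\gamma$. The graph $G'$ has fewer edges than $G$, and deleting edges does not decrease the triangle-girth. By minimality,
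$$c\nu<\tau(G)\le|R|+c(\nu-\gamma).$$
Hence $c\gamma<|R|$, and the lemma follows. ∎

Lemmas 9 and 8 imply, respectively,
$$\tau(G)\le3\nu-s-\gamma-b+\frac\nu D,
\qquad
\tau(G)\le\frac32\nu+\frac s2+\gamma+\frac b2+\frac{3\nu}D.$$
Combining these with weights $0.48$ and $0.52$ gives
$$\tau(G)\le2.22\,\nu-0.22\,s+0.04\,\gamma-0.22\,b+2.04\,\frac\nu D.$$
Since $c-2\ge0.22$, Lemma 10 gives $0.04\,\gamma\le\frac2{11}(s+5\nu/D)$. As $2/11<0.22$ and $2.04+10/11<3$, we conclude that $\tau(G)\le c\nu$. This contradiction completes the proof of Theorem 1. ∎

**Proof of Corollary 3.** Take a maximal collection of pairwise edge-disjoint cycles of triangles of length less than $4D$, and let $m$ be its size. The triangles of a cycle of length $\ell$ use at most $2\ell$ edges, so the collection uses at most $8Dm$ edges. Deleting them leaves a graph of triangle-girth at least $4D$ and packing number at most $\nu(G)$. Theorem 1 gives $\tau(G)\le8Dm+c\,\nu(G)$. ∎
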